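\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Ser}{\mathrm{Ser}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Higher Yang--Baxter conditions for composing monads}
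\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng proved that $n$ monads can be composed if they are related by pairwise
distributive laws and every three of them satisfy the Yang--Baxter equation.
We extend this theorem in two directions at once. The monads may be homotopy
coherent monads on an $\infty$-category whose mapping spaces are
$(m-1)$-types, and the rule for moving one factor past another may produce
further factors. We show that data for every $m+1$ factors extend to a system
of composite monads if and only if they satisfy one equation for every $m+2$
factors. The extension is unique, and the number $m+2$ cannot be lowered for
any $m$. Cheng's theorem is the case in which $m=1$ and no further factors
are produced.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

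An element of a free ring is a sum of products. In terms of monads, the ring
monad is the composite of the monads for abelian groups and for monoids, and
its multiplication comes from a distributive law in the sense of Beck
\cite{beck}. Cheng \cite[Theorem 2.1]{cheng} showed how to go from two
factors to many. Suppose that we have monads $T_1,\dots,T_n$ on a category
and distributive laws $\lambda_{ij}\colon T_iT_j\to T_jT_i$ for $i>j$,
satisfying the Yang--Baxter equation
\begin{equation}\tag{YB}\label{yb}
T_k\lambda_{ij}\circ\lambda_{ik}T_j\circ T_i\lambda_{jk}
=\lambda_{jk}T_i\circ T_j\lambda_{ik}\circ\lambda_{ij}T_k
\qquad(i>j>k).
\end{equation}
Then $T_1\cdots T_n$ is a monad, and every way of bracketing it gives the
same monad. So the data involve two factors at a time and the equations
involve three, however large $n$ may be.

Two kinds of example lie outside this theorem. In the first, the factors do
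not distribute in pairs. An element of a free differential ring is a sum of
products of derivatives. But the derivative of a product is a \emph{sum} of
products, so moving the third factor past the second creates the first. In
the second kind, the monad axioms hold only up to coherent isomorphism or
homotopy. Then \eqref{yb} becomes a piece of structure, and we must ask what
conditions it has to satisfy and where the list of conditions ends.

The main theorem (Theorem~\ref{main}) deals with both. We work in any
monoidal $\infty$-category whose mapping spaces are $(m-1)$-types, so that
$m=1$ covers ordinary monads and $m=2$ covers pseudomonads. We fix a family
of \emph{closed} sets of indices, namely those whose factors are to compose
to a monad. We ask that the family be closed under intersection, and that one
can always remove the first or the last element of a nonempty closed set and
obtain a closed set. Suppose that compatible composite monads are given for
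the closed sets generated by at most $m+1$ indices. We construct, for sets
$J=\{j_1<\dots<j_{m+2}\}$ with closure $\{s_1<\dots<s_r\}$, maps
\[
\omega_J\colon \Sph^{m-1}\longrightarrow
\Map(T_{j_{m+2}}\cdots T_{j_1},\;T_{s_1}\cdots T_{s_r}).
\]
The remaining composites exist if and only if these maps are nullhomotopic,
and they are then unique. As the target is an $(m-1)$-type, each condition is
an equation and needs no further coherence. When $m=1$ and all sets are
closed, the two points of $\Sph^0$ go to the two sides of \eqref{yb}.

In Section~\ref{s1} we recall Beck's description of a distributive law as a
factorisation, together with the higher algebra that we need. In
Section~\ref{s2} we state and prove the main theorem. The proof adjoins one
factor at a time. Its key step is that a relation among the old factors gives
rise to a relation one dimension higher when the new factor is moved across
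it. In Section~\ref{s3} we write the equations out for $m=1$, recover Cheng's
theorem, and give examples that it does not cover. In Section~\ref{s4} we
show that $m+2$ is optimal for every $m$, and we prove an estimate that holds
without any truncation hypothesis.

Cheng's theorem has been developed in several ways. The case of algebras over
a field was studied in \cite{jlpv}. B\"ohm \cite{bohm} extended the theorem
to weak distributive laws, and related series of laws to cubes of monads and
to $n$-ary factorisations; our definition of a series is in this spirit. Weak
crossed products are iterated in \cite{fgr}, Perticone \cite{pert} treats
laws with parameters, and Taylor \cite{taylor} treats countable series. In
all of these the monad axioms hold strictly. For two factors, the higher
theory is due to Marmolejo \cite{marm} for pseudomonads (see also \cite{gl})
and to Kositsyn \cite{kos} for $\infty$-monads. We know of no earlier result
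that determines the conditions for composing $n$ factors when $m\geq2$.

We also borrow ideas from algebra. Checking straightening rules on triples is
the method of Bergman's diamond lemma \cite{berg} and of the consistency test
for polycyclic presentations \cite{sims}. Decreasing words index higher
relations as they do in Anick's resolution \cite{anick}. We prove uniqueness
of normal forms by acting on them, following van der Waerden \cite{vdw}. For
groups, the connectivity of colimits of subgroups is the subject of Abels and
Holz \cite{ah}.

Three limits on the scope of the paper should be stated. We do not weaken the
unit axioms, so B\"ohm's extension is independent of ours. For $m\geq2$ we
take Beck's factorisation as the definition of a distributive law, and we do
not compare it with the Gray tensor product definition of \cite{kos}.
Finally, for $m\geq2$ the maps $\omega_J$ are given by a recursive
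construction, and we do not write them as pasting diagrams.

\section{Distributive laws}\label{s1}

Nothing in this section is new. We begin with the form of Beck's theorem that
we shall generalise. An \emph{algebra} always means an associative unital
algebra in a monoidal category or $\infty$-category. A monad is an algebra
for the composition of endofunctors, or more generally of endo-1-cells.

\begin{thm}[Beck \cite{beck}]\label{beck}
Let $P,Q$ be algebras in an ordinary monoidal category. Distributive laws
$Q\otimes P\to P\otimes Q$ correspond bijectively to isomorphism classes of
cospans of algebras $P\to M\leftarrow Q$ for which the product map
$P\otimes Q\to M$ is invertible. The law is the product map
$Q\otimes P\to M\cong P\otimes Q$, and $M$ is the composite algebra that it
defines.
\end{thm}

The second description makes sense in any monoidal $\infty$-category. We
follow \cite{htt,ha} for $\infty$-categories. For $m\geq1$, an
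\emph{$m$-category} is an $\infty$-category whose mapping spaces are
$(m-1)$-truncated. If $\mathcal X$ is an $m$-category then so is
$\End(\mathcal X)$. We enlarge the universe when we need a category to be
small.

Let $\V$ be a presentably monoidal $\infty$-category. We write $K\cdot Z$ for
the copower of an object $Z$ by a space $K$, and $\Fr$ for the free algebra
functor. We write $\Sph^c$ for the $c$-sphere, with $\Sph^{-1}=\emptyset$.

For $c\geq-1$, a map in a presentable $\infty$-category is
\emph{$c$-connective} if it is left orthogonal to all $(c-1)$-truncated maps.
These two classes form the factorisation system generated by the maps
$\Sph^c\cdot Z\to Z$ \cite[5.5.5.7]{htt}. Every map is $(-1)$-connective. The
$c$-connective maps are closed under composition, cobase change and colimits,
and if $f$ and $gf$ are $c$-connective then so is $g$. They are preserved by
left adjoints, and hence by tensor products in $\V$. It follows that the
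truncation functors are monoidal localisations \cite[2.2.1.9]{ha}.

For an algebra $B$, the slice $\V_{/B}$ is presentably monoidal, and its
algebras are the algebras over $B$ \cite[2.2.2.4]{ha}. A map in the slice is
connective or truncated exactly when it is so in $\V$.

\begin{lem}\label{conn}
\begin{enumerate}
\item[(a)] If $f$ is $c$-connective and $p$ is $c$-truncated, then the space
of fillers of a square from $f$ to $p$ is empty or contractible.
\item[(b)] If $f$ is $c$-connective and $gf$ is $(c+1)$-connective, then $g$
is $(c+1)$-connective.
\item[(c)] A map in $\Alg(\V)$ is $c$-connective, or $c$-truncated, if and
only if its underlying map in $\V$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because the diagonal of $p$ is $(c-1)$-truncated. For (b),
take a square from $g$ to a $c$-truncated map. Its space of fillers is a
fibre of the restriction map from fillers for $gf$ to fillers for $f$. The
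source of this map is contractible, and so is its target by (a).

The forgetful functor on algebras is conservative and preserves limits, which
gives (c) for truncated maps. Let $f\colon B'\to B$ be a map of algebras. If
its underlying map is $c$-connective, then each term of the bar resolution of
$f$ is the free map on a $c$-connective map, since the underlying object of
$\Fr Z$ is $\coprod_r Z^{\otimes r}$. So $f$ is $c$-connective. Conversely,
$(c-1)$-truncation in $\V_{/B}$ factors $f$ as a map of algebras that is
$c$-connective in $\V$, followed by a $(c-1)$-truncated map of algebras. If
$f$ is $c$-connective then the second map is also $c$-connective, and so is
an equivalence.
\end{proof}

In a presentable $m$-category every map is $(m-1)$-truncated. Hence
$m$-connective maps are equivalences, and by (a), precomposition with an
$(m-1)$-connective map is a monomorphism of mapping spaces.

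We shall use three results about modules and adjoints.

\begin{enumerate}
\item[(M1)] Suppose that $\V$ acts on the left of a presentable
$\infty$-category, preserving colimits in each variable. Then there are
objects $[P,Q]$ of $\V$ with $\Map(Z,[P,Q])\simeq\Map(Z\otimes P,Q)$. The
object $[P,P]$ is an algebra, and left $R$-module structures on $P$ are the
same as algebra maps $R\to[P,P]$ \cite[\S4.7.1]{ha}.
\item[(M2)] If $R$ is the colimit of a weakly contractible diagram of
algebras $R_p$, then restriction gives
$\LMod_R(\V)\simeq\lim_p\LMod_{R_p}(\V)$ \cite[4.8.5.13]{ha}.
\item[(M3)] Given a diagram of functors with left adjoints, in which all
transition squares satisfy the Beck--Chevalley condition, the limit functor
has a left adjoint, and the projection squares satisfy the Beck--Chevalley
condition \cite[4.7.4.18]{ha}.
\end{enumerate}

\section{Iterated distributive laws in $m$-categories}\label{s2}

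In this section we pass from two factors to any finite number.

\subsection{The main theorem}

Let $I$ be a finite totally ordered set.

\begin{Def}
A family $\cL$ of subsets of $I$ is \emph{admissible} if it contains $I$, is
closed under intersection, and contains $S\setminus\{\min S\}$ or
$S\setminus\{\max S\}$ for every nonempty $S\in\cL$. Its members are called
\emph{closed}, and $\cl{J}$ is the least closed set containing $J$.
\end{Def}

The power set is admissible. So is any family that is closed under
intersection and contains all final segments of $I$, or all initial segments,
including $\emptyset$ and $I$. The closed subsets of a closed set $S$ form an
admissible family on $S$.

A \emph{down-set} is a nonempty $\K\subseteq\cL$ that contains every closed
subset of each of its members. It \emph{covers} $J$ if $\cl J\in\K$, and it
\emph{covers $k$-sets} if it covers every set with at most $k$ elements. We
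write $\cL_k$ for the least down-set that covers $k$-sets, and $\partial S$
for the family of proper closed subsets of $S$.

Given objects $X_i$ and a set $J=\{j_1<\dots<j_r\}$, we put
\[
X_J=X_{j_1}\otimes\dots\otimes X_{j_r},\qquad
Y_J=X_{j_r}\otimes\dots\otimes X_{j_1}.
\]

\begin{Def}
Let $\C$ be a monoidal $\infty$-category and $\K$ a down-set. A
\emph{series on $\K$} consists of
\begin{itemize}
\item a functor $\K\to\Alg(\C)$, written $S\mapsto A_S$, and
\item an object $X_i$ and a map $X_i\to A_{\cl i}$ for each $i$ covered by
$\K$,
\end{itemize}
such that the product map $X_S\to A_S$ is an equivalence for every $S\in\K$.
Series form a full subcategory $\Ser(\K)$ of the $\infty$-category of all
such functors and maps.
\end{Def}

If $\{i\}$ is closed then $X_i$ is just the algebra $A_{\{i\}}$. So when
$m=1$ and all sets are closed, Theorem~\ref{beck} says that a series on
$\cL_2$ is a list of algebras with pairwise distributive laws. If $\{i\}$ is
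not closed then $X_i$ need not be an algebra, as happens in the wreath
products of Lack and Street \cite{ls}.

\begin{thm}\label{main}
Let $m\geq1$, let $\C$ be a monoidal $m$-category, and let $\cL$ be an
admissible family.
\begin{enumerate}
\item[(i)] Restriction $\Ser(\cL)\to\Ser(\cL_{m+1})$ is fully faithful.
\item[(ii)] Let $S$ be a closed set not in $\cL_{m+1}$, and suppose given a
series on $\partial S$. There are maps
\[
\omega_J\colon\Sph^{m-1}\to\Map_{\C}(Y_J,X_S),
\]
one for each $J$ with $|J|=m+2$ and $\cl J=S$, such that the series extends
to $\partial S\cup\{S\}$ if and only if every $\omega_J$ is nullhomotopic.
\item[(iii)] Restriction $\Ser(\cL)\to\Ser(\cL_{m+2})$ is an equivalence.
\end{enumerate}
\end{thm}

\begin{rem}
Applying (ii) to the closed sets in order of size tests whether a series on
$\cL_{m+1}$ extends to $\cL$, using at most $\binom{|I|}{m+2}$ equations. By
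(i) the extension is unique up to a contractible space of choices. The
construction of $\omega_J$ may involve choices, and (ii) holds however they
are made.
\end{rem}

The rest of this section is the proof. Reversing both the tensor product and
the order of $I$ preserves all our statements. So whenever we remove an end
of a closed set, we may suppose that it is the least element.

\subsection{Adjoining one factor}

Throughout this subsection $\V$ is presentably monoidal. Given a map of
algebras $B'\to A'$ and a map $X\to A'$, we say that $A'$ is
\emph{$X$-free over $B'$} if the product map $X\otimes B'\to A'$ is an
equivalence. This map is one of right $B'$-modules.

\begin{lem}\label{free}
Let $B_p\to A_p$ be a diagram of algebra maps, indexed by a poset with least
element $0$. Let $X\to A_0$ be a map making each $A_p$ $X$-free over $B_p$.
Then $A'=\colim A_p$ is $X$-free over $B'=\colim B_p$.
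\end{lem}

\begin{proof}
By (M2), restriction $\LMod_{A'}\to\LMod_{B'}$ is the limit of the
restriction functors $\LMod_{A_p}\to\LMod_{B_p}$. For $p\leq q$ and a
$B_q$-module $M$, the Beck--Chevalley map
$A_p\otimes_{B_p}M\to A_q\otimes_{B_q}M$ is an equivalence, because both
sides are $X\otimes M$. By (M3), $A_0\otimes_{B_0}M\to A'\otimes_{B'}M$ is an
equivalence for every $B'$-module $M$. Take $M=B'$.
\end{proof}

For a series in $\V$ on a down-set $\K$, we write $A_\K$ for
$\colim_{S\in\K}A_S$ in $\Alg(\V)$.

\begin{lem}\label{split}
Let $e=\min I$, and suppose that $I\setminus e$ is closed and that $\K$
covers $\{e\}$. Put
\[
\cP=\{S\in\K: e\in S\},\quad \K_0=\K\setminus\cP,\quad
\K_1=\{S\in\K_0:\cl{S\cup e}\in\K\}.
\]
For $J\subseteq I\setminus e$, the down-set $\K_0$ covers $J$ if and only if
$\K$ does, and $\K_1$ covers $J$ if and only if $\K$ covers $J\cup e$. For
any series on $\K$, the algebra $A'=\colim_{S\in\cP}A_S$ is $X_e$-free over
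$B'=A_{\K_1}$, and
\[
A_\K\simeq A'\sqcup_{B'}A_{\K_0}.
\]
\end{lem}

\begin{proof}
The statements about covering hold because $\cl J\subseteq I\setminus e$ and
$\cl{\cl J\cup e}=\cl{J\cup e}$. The down-sets $\cP\cup\K_1$ and $\K_0$ have
union $\K$ and intersection $\K_1$. Every chain in $\K$ lies in one of them,
so $A_\K$ is the pushout of the corresponding colimits.

The inclusion $\cP\to\cP\cup\K_1$ has left adjoint $S\mapsto\cl{S\cup e}$.
The map $\cP\to\K_1$ given by $S\mapsto S\setminus e$ has a left adjoint
given by the same formula. So both maps are cofinal. This gives the pushout,
and it identifies $B'\to A'$ with the colimit over $\cP$ of the maps
$A_{S\setminus e}\to A_S$. Each $A_S$ is $X_e$-free over $A_{S\setminus e}$,
and $\cP$ has least element $\cl e$. Now apply Lemma~\ref{free}.
\end{proof}

To study such pushouts we need a language for generators and relations.

\begin{Def}
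Let $d\geq0$. For an algebra $R$ and a map
$\sigma\colon\Sph^{d-1}\cdot Y\to R$, put
\[
R[\sigma]=R\sqcup_{\Fr(\Sph^{d-1}\cdot Y)}\Fr(Y).
\]
A \emph{$d$-presentation of shape $Y$} of an algebra map $R\to R'$ is a
factorisation $R\to R[\sigma]\to R'$ in which the second map is
$d$-connective.
\end{Def}

The map $R\to R[\sigma]$ is $(d-1)$-connective, and hence so is any map with
a $d$-presentation. A cobase change of such a map has a $d$-presentation of
the same shape.

For the next two lemmas, let $A'$ be $X$-free over $B'$, and let $B'\to B$ be
any map of algebras. Put
\[
A=A'\sqcup_{B'}B,\qquad N=A'\otimes_{B'}B\simeq X\otimes B.
\]
Multiplication gives a map $\varphi\colon N\to A$ of $A'$-$B$-bimodules. The
canonical maps $q\colon A'\to N$ and $u\colon A'\to A$ satisfy
$\varphi q\simeq u$, and $q$ is obtained by tensoring $B'\to B$ with $X$. A
\emph{completion} is an algebra map $A\to\widehat A$ whose composite with
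$\varphi$ is an equivalence.

\begin{lem}\label{obs}
Suppose that $\V$ is an $m$-category, and that $B=B'[\sigma]$ for a map
$\sigma\colon\Sph^{m-1}\cdot Y\to B'$. Let $\omega$ be the composite
\[
\Sph^{m-1}\cdot(Y\otimes X)\xrightarrow{\sigma\otimes X}B'\otimes X
\longrightarrow A'\xrightarrow{\;q\;}N,
\]
whose middle map is the product. The following are equivalent:
\begin{enumerate}
\item[(a)] a completion exists;
\item[(b)] $\omega$ extends along $\Sph^{m-1}\cdot(Y\otimes X)\to Y\otimes X$;
\item[(c)] $\varphi$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\varphi\omega$ factors through the product map
$Y\otimes X\to B\otimes X\to A$, so (a) implies (b). Clearly (c) implies (a).

Assume (b). Apply (M1) to right $B$-modules. The left action on $N$ is an
algebra map $A'\to[N,N]$. As $N$ is the free right $B$-module on $X$, we have
$\Map(Z,[N,N])\simeq\Map(Z\otimes X,N)$. Under this equivalence the composite
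$\Sph^{m-1}\cdot Y\to B'\to[N,N]$ is $\omega$. By (b), the action of $B'$
therefore extends to $B$, and so the action of $A'$ extends to $A$.

Let $\theta\colon A\to N$ be given by acting on the unit of
$A'\otimes_{B'}B$. Then $\theta u\simeq q$, so that
$\varphi\theta u\simeq u$ and $\theta\varphi q\simeq q$. The map $B'\to B$ is
$(m-1)$-connective, and hence so are $u$ and $q$. Precomposition with either
of them is a monomorphism, so $\varphi\theta\simeq\id$ and
$\theta\varphi\simeq\id$.
\end{proof}

The next lemma produces each relation from the one a dimension below.

\begin{lem}\label{susp}
Let $A\to\widehat A$ be a completion. If $B'\to B$ has a $d$-presentation of
shape $Y$, then $A\to\widehat A$ has a $(d+1)$-presentation of shape
$Y\otimes X$.
\end{lem}

\begin{proof}
All the data lie over $\widehat A$, so we may replace $\V$ by
$\V_{/\widehat A}$. Then $\widehat A$ is terminal, and so is $N$. We write
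$!$ for any map to $N$. Let $\sigma\colon U\to B'$ give the presentation,
where $U=\Sph^{d-1}\cdot Y$.

\emph{The new relation.} The left $A'$-linearity of $\varphi$ gives a
homotopy between the product map $A'\otimes X\to A$ and the map
$\varphi\,\circ\,!$. Restrict this homotopy to $U\otimes X$. The first map
extends to the product map $Y\otimes X\to B\otimes X\to A$, and the second
extends to $\varphi\,\circ\,!\colon Y\otimes X\to A$. These two extensions
and the homotopy together define
\begin{equation}\label{cell}
\sigma'\colon\ \Sph^d\cdot(Y\otimes X)\simeq
(Y\otimes X)\sqcup_{U\otimes X}(Y\otimes X)\longrightarrow A.
\end{equation}
Let $R$ be the $d$-truncation of $A[\sigma']$, and let $f\colon A\to R$ be
the resulting $d$-connective algebra map. To say that
$A[\sigma']\to\widehat A$ is $(d+1)$-connective is to say that $R$ is
terminal. We prove this.

\emph{The map $f\varphi$ is $A$-linear.} Regard $R$ as an $A$-$B$-bimodule
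through $f$. Apply (M1) to right $B$-modules and to arrows between them. The
arrow $f\varphi\colon N\to R$ has an endomorphism algebra $E$, with
underlying object
\[
E\simeq[N,N]\times_{[N,R]}[R,R].
\]
Here $[N,N]$ is terminal, and $[N,R]$ is $d$-truncated since
$\Map(Z,[N,R])\simeq\Map(Z\otimes X,R)$. So the algebra map $E\to[R,R]$ is
$(d-1)$-truncated.

Since $f\varphi$ is $A'$-linear, the action $A\to[R,R]$ lifts to $E$ on $A'$,
and hence on $B'$. To extend the lift from $B'$ to $B'[\sigma]$, we must
extend it from $U$ to $Y$ as a map of objects. By the formula for $E$, this
means extending the linearity homotopy of $f\varphi$ from $U\otimes X$ to a
homotopy between the two maps $Y\otimes X\to R$ obtained from \eqref{cell}.
That is the same as extending $f\sigma'$ along
$\Sph^d\cdot(Y\otimes X)\to Y\otimes X$, which is possible because $f$
factors through $A[\sigma']$.

The lift extends further to $B$, because $B'[\sigma]\to B$ is $d$-connective
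and $E\to[R,R]$ is $(d-1)$-truncated. So it extends to the pushout $A$. This
makes $N$ a left $A$-module and $f\varphi$ a map of left $A$-modules.

\emph{Conclusion.} Acting on the unit gives an $A$-linear map $A\to N$, whose
underlying map can only be $!$. Its composite with $f\varphi$ is $A$-linear
and preserves the unit, so this composite is $f$. Thus the endomorphisms
$\id$ and $f\varphi\,\circ\,!$ of $R$ agree after precomposition with $f$. As
$f$ is $d$-connective and $R$ is $d$-truncated, they agree by
Lemma~\ref{conn}(a). So $R$ is a retract of the terminal object $N$, and is
terminal.
\end{proof}

\subsection{Proof of the main theorem}

Now let $\V$ be the $m$-category of presheaves of $(m-1)$-truncated spaces on
$\C$. It is presentably monoidal under Day convolution, and the Yoneda
embedding $\C\to\V$ is monoidal and fully faithful
\cite[4.8.1.12, 2.2.1.9]{ha}. We regard series in $\C$ as series in $\V$.

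For $c\leq m$, the objectwise factorisation of a map of $\V$ into a
$c$-connective map and a $(c-1)$-truncated map stays in $\V$. So the
$c$-connective maps of $\V$ are the objectwise $c$-connective ones.

\begin{prop}\label{pres}
Let $A$ be a series in $\C$ on $\cL$, let $0\leq d\leq m$, and let $\K$ be a
down-set that covers $d$-sets. Then $A_\K\to A_I$ has a $d$-presentation of
shape $\coprod_JY_J$, where $J$ runs over the $(d+1)$-element subsets of $I$
not covered by $\K$.
\end{prop}

\begin{proof}
Suppose first that $d=0$. Freely adjoin to $A_\K$ the objects $X_i$ with $i$
not covered. The resulting algebra maps to $A_I$, and the equivalence
$X_I\to A_I$ factors through this map. So the map is $0$-connective by
Lemma~\ref{conn}(b).

For general $d$ we use induction on $|I|$, the case $I=\emptyset$ being
trivial. Let $d\geq1$, and use the notation of Lemma~\ref{split}. Put
$B=A_{I\setminus e}$ and $A^+=A'\sqcup_{B'}B$. We present the two maps
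\[
A_\K\longrightarrow A^+\longrightarrow A_I
\]
separately.

The first is a cobase change of $A_{\K_0}\to B$. By induction it has a
$d$-presentation $\sigma_0$, with a summand $Y_J$ for each uncovered
$(d+1)$-element set $J$ not containing $e$.

The second is a completion. Since $\K_1$ covers $(d-1)$-sets, induction gives
a $(d-1)$-presentation of $B'\to B$. It has a summand $Y_{J'}$ for each
$d$-element set $J'\subseteq I\setminus e$ such that $\K$ does not cover
$J'\cup e$. By Lemma~\ref{susp}, $A^+\to A_I$ has a $d$-presentation
$\sigma_1$ with summands $Y_{J'}\otimes X_e=Y_{J'\cup e}$. These account for
the uncovered sets that contain $e$.

Each $Y_J$ is representable, so a component of $\sigma_1$ is a map of spaces
$\Sph^{d-1}\to A^+(Y_J)$. The map $A_\K(Y_J)\to A^+(Y_J)$ is
$(d-1)$-connective, so this component lifts along it up to homotopy. Choose
such lifts, and call their sum $\tilde\sigma_1$. In the composite
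\[
A_\K[\sigma_0,\tilde\sigma_1]\longrightarrow A^+[\sigma_1]
\longrightarrow A_I
\]
the first map is a cobase change of $A_\K[\sigma_0]\to A^+$. So both maps are
$d$-connective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $A$ be a series on $\cL$, and let $\K$ be any down-set that covers
$(m+1)$-sets. For a closed set $S$, apply Proposition~\ref{pres} with $d=m$
to the closed subsets of $S$ and to the members of $\K$ among them. The shape
of the presentation is an empty coproduct. Hence
\[
\colim_{K\in\K,\ K\subseteq S}A_K\longrightarrow A_S
\]
is $m$-connective, and so is an equivalence. Thus $A\colon\cL\to\Alg(\V)$ is
the left Kan extension of its restriction to $\K$. The remaining data
$X_i\to A_{\cl i}$ involve only members of $\K$. It follows that
$\Ser(\cL)\to\Ser(\K)$ is fully faithful.

(ii) Apply Lemma~\ref{split} with $S$ in place of $I$ and with
$\K=\partial S$, which covers the $(m+1)$-sets in $S$. Now $\K_0$ has
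greatest element $S\setminus e$, so
\[
A_{\partial S}\simeq A'\sqcup_{B'}B,\qquad B=A_{S\setminus e},\qquad
N\simeq X_e\otimes B\simeq X_S.
\]
Extending the series over $S$ is the same as giving a completion; the
underlying object of a completion is $X_S$, which lies in $\C$.

The down-set $\K_1$ covers $m$-sets. By Proposition~\ref{pres}, and because
$m$-connective maps are equivalences, we have $B\simeq B'[\sigma]$. The shape
$Y$ has a summand $Y_{J'}$ for each $(m+1)$-element set
$J'\subseteq S\setminus e$ with $\cl{J'\cup e}=S$. Every set with closure $S$
contains $e$, since $S\setminus e$ is closed. So $Y\otimes X_e$ is the
coproduct of the $Y_J$ with $|J|=m+2$ and $\cl J=S$. Define the $\omega_J$ to
be the components of the map $\omega$ of Lemma~\ref{obs}. That lemma gives
(ii).

(iii) Restriction is fully faithful by the proof of (i). Given a series on
$\cL_{m+2}$, adjoin the other closed sets $S$ one at a time in order of size,
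by left Kan extension in $\Alg(\V)$. This keeps the earlier values and puts
$A_{\partial S}$ at $S$. No set of $m+2$ elements has closure $S$. So
Lemma~\ref{obs}, applied as in (ii), shows that $X_S\to A_{\partial S}$ is an
equivalence, and we again have a series in $\C$.
\end{proof}

\section{Ordinary monads}\label{s3}

In this section $m=1$, so $\C$ is an ordinary monoidal category, such as the
category of endofunctors of a category. We omit the symbol $\otimes$.

\subsection{The equations}

Suppose that $S\setminus\{\min S\}$ is closed for every nonempty closed set
$S$. There is a mirror image of what follows for $\max S$. The least element
of a nonempty set $J$ is now also the least element of $\cl J$. So a series
on $\cL_2$ gives, for $i>j$, a \emph{straightening rule}
\[
\lambda_{ij}\colon X_iX_j\longrightarrow A_{\cl{i,j}}\cong X_{\cl{i,j}}
=X_j\,X_{\cl{i,j}\setminus j}.
\]

Let $i>j>k$ and $S=\cl{i,j,k}$, and suppose that the series has been extended
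to $\partial S$. For a word $w=l_1\cdots l_r$ in $S\setminus k$, define
\[
\tau_w\colon X_{l_1}\cdots X_{l_r}X_k\longrightarrow X_kA_{S\setminus k}
\]
as follows. Move $X_k$ to the front using
$\lambda_{l_rk},\dots,\lambda_{l_1k}$ in turn, and then multiply all the
other factors together in $A_{S\setminus k}$. We regard a set of indices as a
word by listing it in increasing order.

\begin{cor}\label{explicit}
A series on $\cL_2$ extends to $\cL$ if and only if
\begin{equation}\label{gyb}
\tau_{ij}=\tau_{\cl{i,j}}\circ\lambda_{ij}X_k\colon\
X_iX_jX_k\longrightarrow X_{\cl{i,j,k}}
\end{equation}
for all $i>j>k$ with $\cl{i,j,k}\notin\cL_2$. The equations are read in order
of the size of $\cl{i,j,k}$, and the extension is unique.
\end{cor}

\begin{proof}
We first show that in Proposition~\ref{pres}, for $d=1$, the component of the
presentation at $\{i>j\}$ can be taken to be the pair of maps
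\begin{equation}\label{pair}
X_iX_j\xrightarrow{\text{product}}A_\K,\qquad
X_iX_j\xrightarrow{\lambda_{ij}}X_{\cl{i,j}}
\xrightarrow{\text{product}}A_\K.
\end{equation}
For pairs not containing $e$ this holds by induction. The component at
$\{i>e\}$ comes from applying \eqref{cell} to the generator $X_i\to B$. It
consists of the product map $X_iX_e\to A^+$ and the composite of the product
map $X_iX_e\to A_I\cong N$ with $\varphi$. These two maps are the images in
$A^+$ of the maps \eqref{pair} for $j=e$, so we may choose \eqref{pair} as
their lifts.

Now consider the proof of Theorem~\ref{main}(ii) for $J=\{i>j>k\}$, so that
$e=k$. Every set $\cl{l,k}$ with $l\in S\setminus k$ lies in $\cP$, so every
rule $\lambda_{lk}$ is valid in $A'$. Hence the product map
$X_{l_1}\cdots X_{l_r}X_k\to A'$, followed by $q$, is $\tau_w$. By
\eqref{pair}, the two points of $\omega_J$ are therefore the two sides of
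\eqref{gyb}.
\end{proof}

When every set is closed, the $\lambda_{ij}$ are distributive laws and
\eqref{gyb} is exactly \eqref{yb}. The corollary then gives a monad
$A_I=T_1\cdots T_n$. For each $r$ this monad factors as
$A_{\{1,\dots,r\}}A_{\{r+1,\dots,n\}}$. By Theorem~\ref{beck}, it is induced
by a distributive law between these two factors. That law is computed by
multiplying in $A_I$, so it is the evident composite of the $\lambda_{ij}$.
This is Cheng's theorem.

\subsection{Examples}

In both of the following examples some pairs are not closed, so the factors
do not form a distributive series in Cheng's sense.

\begin{eg}\textbf{(Differential rings)}
On the category of sets, let
\begin{itemize}
\item $T_1$ be the monad for abelian groups,
\item $T_2$ be the monad for commutative monoids, and
\item $T_i=\mathbb N\times-$ be the monad for one unary operation
$\partial_i$, for $3\leq i\leq n$.
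\end{itemize}
Call a set closed if it contains $1$ whenever it contains both $2$ and some
$i\geq3$. Removing the greatest element preserves closedness, so we use the
mirror image of Corollary~\ref{explicit}.

We take $A_{\{1,2,i\}}=T_1T_2T_i$ to be the monad for commutative rings with
one derivation, and on $\{i,j\}$ we let $\partial_i$ and $\partial_j$
commute. This defines a series on $\cL_2$. For $i,j,l\geq3$, the equations
for $\{1,i,j\}$ and $\{i,j,l\}$ are immediate. The equation for $\{2,i,j\}$
compares the two orders of expanding
$\partial_j^b\partial_i^a(x_1\cdots x_r)$ by the Leibniz rule. Both give
\[
\sum\binom{a}{a_1,\dots,a_r}\binom{b}{b_1,\dots,b_r}
\prod_s\partial_i^{a_s}\partial_j^{b_s}x_s.
\]
So $T_1\cdots T_n$ is a monad. It is the colimit of the given monads, and its
algebras are the commutative rings with $n-2$ commuting derivations.
\end{eg}

\begin{eg}\textbf{(Unitriangular patterns)}
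Let $I$ be the set of pairs $(a,b)$ with $1\leq a<b\leq r$, in any order for
which $b-a$ is nondecreasing. Call a subset closed if it is a transitive
relation. The least element of a closed set is not a composite of two others,
so this family is admissible.

The groups of unitriangular matrices over a ring with entries supported on
the closed sets form a series in the category of sets. The factors are the
elementary subgroups, and the straightening rules are the commutator
relations. The closure of three pairs has at most six elements. So for any
rules of this pattern, in any monoidal category, consistency is decided by
equations with values in products of at most six factors, however large $r$
is.
\end{eg}

\section{Coherence in higher dimensions}\label{s4}

For $m=2$, Theorem~\ref{main} applies to pseudomonads. We take $\C$ to
consist of the endomorphisms of a bicategory, pseudonatural transformations
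and invertible modifications. When all sets are closed, the theorem says that
compatible composites of all triples extend to a composite of the whole list,
subject to one condition for every four factors. The condition is that a
certain invertible modification from a transformation
$T_4T_3T_2T_1\to T_1T_2T_3T_4$ to itself be the identity. We now show that
such conditions are needed in every dimension.

\subsection{The bound is sharp}

\begin{thm}\label{sharp}
Let $m\geq1$ and $|I|\geq m+2$, and let $\cL$ be the power set of $I$. There
is an $m$-category carrying a series of monads on $\cL_{m+1}$ that does not
extend to $\cL$.
\end{thm}

\begin{proof}
By adding identity monads we may suppose that $I$ has exactly $n=m+2$
elements. Let $F$ be the $(n-1)$-skeleton of the torus $(\Sph^1)^I$. It is
the homotopy colimit of the coordinate tori $(\Sph^1)^S$ with
$S\subsetneq I$. Since $n\geq3$, its universal cover is the $(n-1)$-skeleton
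of the unit cube tiling of $\mathbb R^n$. This cover is $(n-2)$-connected,
and the boundary of a cube is a nonzero cycle of top dimension. So
$\pi_{n-1}F\neq0$ by the Hurewicz theorem.

Let $F\to W$ be the $(n-1)$-truncation and put $G=\Omega W$, which is an
$m$-truncated algebra in spaces. Let $\C$ be the full monoidal subcategory of
spaces over $G$ whose objects are the maps $P\to G$ with $P$ countable and
discrete. A mapping space in $\C$ is a fibre of a map from a discrete space
to an $m$-type. So $\C$ is an $m$-category. Looping the maps
$(\Sph^1)^S\to W$ gives a series
\[
A_S=(\Z^S\to G),\qquad S\subsetneq I,
\]
in $\C$.

Suppose that this series extends. The underlying monoid of $A_I$ is discrete,
it is the product of the $n$ copies of $\Z$ as a set, and these copies
commute in pairs. So it is $\Z^I$. Taking classifying spaces, we find that
$F\to W$ factors through the aspherical space $B\Z^I$. This is impossible,
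because $F\to W$ is an isomorphism on the nonzero group $\pi_{n-1}$. By
Theorem~\ref{main}(ii), the map $\omega_I$ of this series is not
nullhomotopic.

To obtain monads, apply the monoidal functor $L\colon\C\to\End(\C)$ given by
$P\mapsto P\otimes-$. It extends to a monoidal left adjoint between the
categories of truncated presheaves. This extension preserves free algebras
and colimits of algebras, so it preserves the presentation
$B\simeq B'[\sigma]$ used to define $\omega_I$. By Lemma~\ref{obs}, the
series of monads $LA$ extends only if $L\omega_I$ is nullhomotopic. But
evaluating $L\omega_I$ at the unit object gives back $\omega_I$.
\end{proof}

\subsection{Monads without truncation}

By Theorem~\ref{sharp}, no fixed number of factors suffices for monads on
arbitrary $\infty$-categories. What remains true is that the ordered product
approximates the colimit algebra, and that the approximation improves by one
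degree for each extra factor allowed in the data. The following result
applies to any monoidal $\infty$-category after passing to presheaves.

\begin{thm}
Let $\V$ be presentably monoidal, let $\cL$ be admissible, and let $\K$ be a
down-set that covers $k$-sets, where $k\geq1$. For every series on $\K$, the
product map $X_I\to A_\K$ is $(k-2)$-connective.
\end{thm}

\begin{proof}
We use induction on $|I|$. There is nothing to prove if $I$ is empty or
$k=1$. Otherwise use the notation of Lemma~\ref{split}, and put
$B=A_{\K_0}$. By induction, $X_{I\setminus e}\to B'$ is $(k-3)$-connective
and $X_{I\setminus e}\to B$ is $(k-2)$-connective. So $B'\to B$ is
$(k-2)$-connective by Lemma~\ref{conn}(b).

It follows that $q\colon A'\to X_e\otimes B$ and $u\colon A'\to A_\K$ are
$(k-2)$-connective. Since $\varphi q\simeq u$, so is $\varphi$. The product
map is the composite of the $(k-2)$-connective maps
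\[
X_e\otimes X_{I\setminus e}\longrightarrow X_e\otimes B
\xrightarrow{\;\varphi\;}A_\K.\qedhere
\]
\end{proof}

\end{document}
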